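\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tabularx}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\conv}{conv}
\newcommand{\vea}{\mathbf{a}}
\newcommand{\veb}{\mathbf{b}}
\newcommand{\vecc}{\mathbf{c}}
\newcommand{\veh}{\mathbf{h}}
\newcommand{\vel}{\mathbf{l}}
\newcommand{\ven}{\mathbf{n}}
\newcommand{\veu}{\mathbf{u}}
\newcommand{\vev}{\mathbf{v}}
\newcommand{\vew}{\mathbf{w}}
\newcommand{\vex}{\mathbf{x}}
\newcommand{\vey}{\mathbf{y}}
\newcommand{\vez}{\mathbf{z}}
\newcommand{\vezero}{\mathbf{0}}
\newcommand{\vealpha}{\boldsymbol{\alpha}}
\newcommand{\velambda}{\boldsymbol{\lambda}}
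\newcommand{\vemu}{\boldsymbol{\mu}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{formal}{Theorem~\ref{thm:main}}

\title{Multitype Integer Monoid Optimization\\ by Rounding and Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Multitype Integer Monoid Optimization} (MIMO) asks for a cheapest way to write a vector as a sum of configurations of several types, where the number of configurations of each type is prescribed in binary. Knop, Kouteck\'y, Levin, Mnich and Onn (2019) gave fixed-parameter algorithms for four parameterizations of this problem. We give a short proof of their theorem, with the same running times.

The hard case has many types, small coefficients and separable convex costs, and it rests on a proximity theorem for the configuration LP. We derive proximity from two short lemmas. The first rounds an LP optimum to an exact integer optimum for a slightly wrong right-hand side. The second corrects the right-hand side by changing only a few configurations. For the case of few types, we combine the residue classes of Koana and Kumabe with vertex enumeration and obtain a single explicit mixed-integer program.
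\end{abstract}

\section{Introduction}

Suppose that very many jobs, of only $d$ different sizes, have to be distributed among very many machines. What one machine receives is described by a vector in $\N^d$, its \emph{configuration}, and a schedule writes the vector $\ven$ of job counts as a sum of configurations. Following Gilmore and Gomory~\cite{GG}, one searches for such a sum with an integer program that has a variable for every configuration. Knop, Kouteck\'y, Levin, Mnich and Onn~\cite{MIMO} allowed several types of machines, each with its own configurations and costs, and arrived at the following problem.

\begin{center}
\begin{tabularx}{\textwidth}{lX}
\multicolumn{2}{l}{\textsc{Multitype Integer Monoid Optimization} (MIMO)}\\
\textbf{Input:} & A target $\ven\in\Z^d$ and, for each type $i=1,\dots,\tau$, a set $X^i\subseteq\Z^d$, a cost function $f^i\colon\Z^d\to\Z$ and a multiplicity $\mu^i\in\N$.\\
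\textbf{Find:} & Numbers $\lambda^i_{\vex}\in\N$, for $\vex\in X^i$, that minimize $\sum_{i,\vex}\lambda^i_{\vex}f^i(\vex)$ subject to $\sum_{i,\vex}\lambda^i_{\vex}\,\vex=\ven$ and $\sum_{\vex}\lambda^i_{\vex}=\mu^i$ for every $i$.
\end{tabularx}
\end{center}

\paragraph{Parameterized Complexity.}
The sets $X^i$ are described by linear inequalities, and the number $N=\sum_i\mu^i$ of configurations to be chosen may be exponential in the input length. The problem is NP-hard. One therefore looks for \emph{fixed-parameter} (FPT) algorithms, whose running time is a function of some parameters times a polynomial in the input length.

\subsection{Our contributions}

We reprove the main theorem of~\cite{MIMO}. The exact running times are stated in Section~\ref{sec:implicit}.

\begin{theorem}[\cite{MIMO}, informal]\label{thm:main}
MIMO is FPT in the size of the inequality systems together with
\begin{enumerate}
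\item $N$, for convex or fixed-charge costs;
\item $N$, for concave costs and unary coefficients;
\item the largest coefficient, for linear or separable convex costs and any number of types;
\item $\tau$, for linear or fixed-charge costs and unary coefficients.
\end{enumerate}
\end{theorem}

Parts 1 and 2 are direct applications of integer programming in small dimension, both in~\cite{MIMO} and here. The difficulty lies in Part~3. Its algorithm solves the configuration LP, keeps most of the solution, and completes it with an ordinary $N$-fold IP. Correctness requires a \emph{proximity theorem}, which says that some integer optimum is close to the LP optimum. The proof in~\cite{MIMO} compares the two optima directly. To make this possible it introduces an auxiliary objective and a notion of configurable cycle, bounds the denominators of the fractional solution, expands them into Egyptian fractions, lifts both solutions to a larger space, and rearranges a sequence of integral and fractional vectors there.

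We keep the algorithm and replace all of this analysis. The point is that we only ever compare \emph{integer} optima.
\begin{itemize}
\item \emph{Rounding} (Lemma~\ref{lem:round}). Any selection of configurations from the support of an LP optimum is an integer optimum for whatever right-hand side it produces. After breaking ties by the sum of squares, the fractionally used configurations of a type are close together, so this right-hand side is almost the correct one.
\item \emph{Sensitivity} (Lemma~\ref{lem:sens}). A small change in the right-hand side moves an integer optimum by a small amount, which does not depend on $N$.
\end{itemize}
Both lemmas use only convexity and the standard norm bound for Graver elements of a matrix with few rows. The algorithm also calls the ellipsoid method and the algorithm for ordinary $N$-fold IP. All three results are used in~\cite{MIMO} as well, and none of them concerns high multiplicities.

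For Part~4, the proof in~\cite{MIMO} extends the structure theorem of Goemans and Rothvo\ss~\cite{GR}. We use instead the recent idea of Koana and Kumabe~\cite{KK} of grouping configurations by residues. Our only addition is that, within the time allowed by Theorem~\ref{thm:main}, their separation oracles can be replaced by the vertex enumeration that Part~2 needs anyway.

\subsection{Related Work}

\paragraph{Configuration Integer Programs.}
The results of~\cite{MIMO} were published in~\cite{ORL,MP}. Recent papers~\cite{JOS,Lig} still refer to~\cite{MP} for high-multiplicity $N$-fold IP with small coefficients. Koana and Kumabe~\cite{KK} showed that bin packing is FPT in the number of item sizes. Jansen, Ohnesorge and Schumacher~\cite{JOS} extended their method to several types and convex costs. That result is stronger than Part~4 and has a longer proof. It does not give Part~3, because its running time is exponential in $\tau$.

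The closest relative of our argument is the proximity theorem of Cslovjecsek, Eisenbrand, Hunkenschr\"oder, Rohwedder and Weismantel~\cite{CEHRW}. They also pass from the fractional optimum to a nearby integer point, which they find on the same face of the integer hull. Their bound is independent of the number of variables in a brick, but their method is specific to linear objectives; see the discussion in~\cite{HKLV}.

\paragraph{Tools from Integer Programming.}
The individual steps of our proof have precedents, and what we contribute is their combination. Optimality for one's own right-hand side is a form of Everett's theorem on Lagrange multipliers~\cite{Everett}. Choosing a solution by a strictly convex potential is the device of Eisenbrand and Shmonin~\cite{ES}. That a fractional brick has an optimal decomposition inside a small box is already shown in~\cite{MIMO}, where it serves to bound denominators; a small-diameter selection for M-convex costs appears in~\cite{MC}. Lemma~\ref{lem:sens} is the sensitivity argument of Cook, Gerards, Schrijver and Tardos~\cite{CGST}, combined with the two-level use of Graver bounds from~\cite{EHK}. Sensitivity of $N$-fold programs was first studied in~\cite{JLR}.

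\paragraph{Paper Organization.}
Section~\ref{sec:prelim} states Theorem~\ref{thm:main} formally and proves Parts 1 and~2. Section~\ref{sec:huge} contains the new proof of Part~3, and Section~\ref{sec:four} proves Part~4. Section~\ref{sec:directions} closes with two questions.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\la\cdot\ra$ for binary encoding length. The floor $\floor{\vey}$ and the fractional part $\{\vey\}=\vey-\floor{\vey}$ are taken coordinatewise. Inside asymptotic bounds, every parameter and every logarithm is understood to be at least~$2$. Arithmetic operations and oracle calls have unit cost. Types with $\mu^i=0$ are deleted.

\subsection{MIMO: Implicit Sets}\label{sec:implicit}

Type $i$ is given by a polytope $P^i=\{(\vex,\vex')\in\R^{d+d^i}\mid A^i(\vex,\vex')\le\veb^i\}$ with integral data. Its configurations are $X^i=\pi(P^i\cap\Z^{d+d^i})$, where $\pi(\vex,\vex')=\vex$.\footnote{The formal definition in~\cite{MIMO} intersects with the lattice after projecting. Its proofs and applications take the auxiliary variables $\vex'$ to be integral, as we do.} Let $M$ be the largest number of rows of a matrix $A^i$, let $D=\max_i d^i$, and let $\Delta=\max_i\|A^i\|_\infty$.

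The objective may be linear, or convex or concave and given by an oracle. It is \emph{fixed-charge} if $f^i(\vezero)=0$ and $f^i(\vex)=c^i\in\N$ for all $\vex\ne\vezero$. It is \emph{extension-separable convex} if
\[
f^i(\vex)=\min\{g^i(\vex,\vex')\mid(\vex,\vex')\in P^i\cap\Z^{d+d^i}\},
\]
where $g^i$ is a sum of univariate convex functions, integral on integer points and given by an oracle. Let $f_{\max}$ bound the absolute values of the given functions ($f^i$, or $g^i$ in the last case) on the integer points of their polytopes. Let $\hat L$ be the encoding length of the instance together with $f_{\max}$.

\begin{formal}
MIMO can be solved in time
\begin{enumerate}
\item $(N(d+D))^{\Oh(N(d+D))}\hat L^{\Oh(1)}$ for a linear, convex or fixed-charge objective;
\item $(MN(d+D)\log\Delta)^{\Oh(N(d+D))}\hat L^{\Oh(1)}$ for a concave objective;
\item $(Md\Delta)^{\Oh(M^2d+d^2M)}\hat L^{\Oh(1)}$ for a linear or extension-separable convex objective;
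\item $(\tau dDM\log\Delta)^{\tau^{(d+D)^{\Oh(1)}}}\hat L^{\Oh(1)}$ for a linear or fixed-charge objective.
\end{enumerate}
\end{formal}

Parts 1, 2 and 4 use the following classical facts.

\begin{proposition}[Small dimension]\label{prop:dim}
Let $Q=\{\vex\in\R^p\mid A\vex\le\veb\}$ be a polytope given by $m$ inequalities with integral data, and let $Q_I=\conv(Q\cap\Z^p)$.
\begin{enumerate}
\item[(a)] A convex function that is given by an oracle and is integral on $\Z^p$ can be minimized over $Q\cap\Z^p$ in time $p^{\Oh(p)}\la A,\veb,f_{\max}\ra^{\Oh(1)}$ \textup{\cite{Dadush,DV}}.
\item[(b)] A mixed-integer linear program with $p$ integer variables can be solved in time $2^{p^{\Oh(1)}}$ times a polynomial in its length \textup{\cite{Lenstra,Kannan}}.
\item[(c)] If all entries of $A$ and $\veb$ are at most $U$ in absolute value, then the vertices of $Q_I$ can be listed in time $(mp\log U)^{\Oh(p)}$ \textup{\cite{CHKM,Hartmann}}.
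\item[(d)] If $Q_I\neq\emptyset$ and all subdeterminants of $A$ are at most $\delta$ in absolute value, then every minimizer of a linear function over $Q$ is within $\ell_\infty$-distance $p\delta$ of a minimizer over $Q\cap\Z^p$ \textup{\cite[Theorem~1]{CGST}}.
\end{enumerate}
\end{proposition}

Item (d) removes $\veb$ from the exponential factor in (c), as in~\cite{BJK,JKZ}.

\begin{lemma}\label{lem:vertices}
If $\|A\|_\infty\le\Delta$, then a set $V\subseteq Q\cap\Z^p$ with $\conv V=Q_I$ can be computed in time $(mp\log\Delta)^{\Oh(p)}\la\veb\ra^{\Oh(1)}$.
\end{lemma}
\begin{proof}
Each vertex of $Q_I$ is the unique integer minimizer of some linear function. By (d), it lies within $\ell_\infty$-distance $\rho=p(p\Delta)^p+1$ of $\floor{\veu}$ for one of the at most $m^p$ vertices $\veu$ of $Q$. So it suffices to apply (c) to the intersection of $Q$ with each of these boxes. Translate $\floor{\veu}$ to the origin. All right-hand sides are then at least $-p\Delta$, and the inequalities whose right-hand side exceeds $p\Delta\rho$ hold on the whole box and can be dropped. Hence we may take $U=p\Delta\rho$.
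\end{proof}

\subsection{Modeling MIMO as \texorpdfstring{$N$}{N}-fold IP}\label{sec:nfold}

An instance of \emph{huge $N$-fold IP} consists of $\veb^0\in\Z^r$ and $\tau$ types. Type $i$ has a multiplicity $\mu^i$, matrices $E^i_1\in\Z^{r\times t}$ and $E^i_2\in\Z^{s\times t}$ with entries at most $\Delta$ in absolute value, a finite set of configurations
\[
\CC^i=\{\vecc\in\Z^t\mid E^i_2\vecc=\veb^i,\ \vel^i\le\vecc\le\veu^i\},
\]
and a separable convex cost $f^i$ that is integral on $\Z^t$ and bounded by $f_{\max}$ in absolute value on $\CC^i$. A vector $\vex=(\vex^1,\dots,\vex^N)\in\R^{Nt}$ consists of $N=\sum_i\mu^i$ \emph{bricks}, of which $\mu^i$ have type $i$. With $i(j)$ denoting the type of brick $j$, put
\[
f(\vex)=\sum_{j=1}^N f^{i(j)}(\vex^j),\qquad \Lambda(\vex)=\sum_{j=1}^N E^{i(j)}_1\vex^j .
\]
We call $\vex$ an \emph{assignment} if $\vex^j\in\CC^{i(j)}$ for all $j$. An assignment is \emph{optimal for} $\vea\in\Z^r$ if it minimizes $f$ among the assignments with $\Lambda(\vex)=\vea$. The task is to find an assignment that is optimal for $\veb^0$, or to report that there is none. The output is the \emph{count vector} of the assignment, which records how many bricks of type $i$ equal $\vecc$.

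MIMO with a linear or extension-separable convex objective is a special case. Add slack variables and take $E^i_2=(A^i\ I)$, $E^i_1=(I\ 0)$ and $\veb^0=\ven$, padding with zero rows and with variables fixed to zero. The cost of a brick is the given linear function or $g^i$. Since $P^i$ is bounded, linear programming supplies bounds $\vel^i,\veu^i$ of polynomial length. The parameters are
\begin{equation}\label{eq:params}
r=d,\qquad s=M,\qquad t=d+D+M .
\end{equation}

When $N$ is a parameter, we can simply write out all bricks.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Parts 1 and 2]
Introduce a vector of variables $(\vex,\vex')\in P^i$ for each of the $N$ configurations, and require the $\vex$-parts to sum to $\ven$. This is an integer program with at most $N(d+D)$ variables and $NM+2d$ inequalities. For a linear or convex objective, apply Proposition~\ref{prop:dim}(a). A concave objective is minimized at a vertex of the integer hull, so it suffices to evaluate it on the set given by Lemma~\ref{lem:vertices}.

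For a fixed-charge objective, try the at most $2^N$ vectors $\bar\vemu$ with $\vezero\le\bar\vemu\le\vemu$ and $\bar\mu^i=\mu^i$ whenever $\vezero\notin X^i$. Test whether $\ven$ decomposes with multiplicities $\bar\vemu$. Among the successful vectors take one that minimizes $\sum_ic^i\bar\mu^i$, and fill up with zero configurations.
\end{proof}

\section{Huge \texorpdfstring{$N$}{N}-fold IP: Part 3 of Theorem~\ref{thm:main}}\label{sec:huge}

By~\eqref{eq:params}, Part~3 is a consequence of the following theorem of~\cite{MIMO}, which we prove in this section.

\begin{theorem}\label{thm:huge}
Huge $N$-fold IP is solvable in time $(rs\Delta)^{\Oh(r^2s+rs^2)}\,(t\tau\la f_{\max},\vel,\veu,\veb,\vemu\ra)^{\Oh(1)}$.
\end{theorem}

\subsection{Graver Bases and Ordinary \texorpdfstring{$N$}{N}-fold IP}

Vectors are \emph{sign-compatible} if they lie in a common orthant. If $\veh$ and $\veh'$ are sign-compatible, then in each coordinate $\vex+\veh$ and $\vex+\veh'$ lie between $\vex$ and $\vex+\veh+\veh'$, and the two pairs have the same sum. So $\vex+\veh$ and $\vex+\veh'$ obey all variable bounds that the outer pair obeys, and for every separable convex $f$,
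\begin{equation}\label{eq:exchange}
f(\vex+\veh)+f(\vex+\veh')\le f(\vex)+f(\vex+\veh+\veh').
\end{equation}

\begin{proposition}[Graver bound {\cite[Lemma~2]{EHK}}]\label{prop:graver}
Let $A$ be an integer matrix with $m$ rows and $\|A\|_\infty\le K$. Every integer vector in $\ker A$ is a sum of sign-compatible integer vectors in $\ker A$, each of $\ell_1$-norm at most $(2mK+1)^m$.
\end{proposition}

We shall apply it with the two bounds
\[
\gamma=(2s\Delta+1)^s,\qquad \Gamma=(2r\Delta\gamma+1)^r .
\]

\begin{proposition}[Ordinary $N$-fold IP~\cite{ATIP}]\label{prop:nfold}
The problem of Section~\ref{sec:nfold} is solvable in time $(rs\Delta)^{\Oh(r^2s+rs^2)}\,(Nt\la f_{\max},\vel,\veu,\veb\ra)^{\Oh(1)}$.
\end{proposition}

This time is polynomial in $N$, whereas we need it to be polynomial in $\log N$. Two comments concern the form of the statement. If the result is stated for identical blocks, place the blocks of all types side by side and fix the unused variables of each brick to zero. Also, the number of augmentation steps in~\cite{ATIP} is logarithmic in the cost difference of two feasible solutions, so only the values of $f^i$ on $\CC^i$ enter.

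\subsection{Configurations of Huge \texorpdfstring{$N$}{N}-fold IP}

The \emph{configuration LP} has a variable $y(i,\vecc)$ of cost $v(i,\vecc)=f^i(\vecc)$ for each $i\in[\tau]$ and $\vecc\in\CC^i$:
\begin{equation}\label{eq:lp}\tag{ConfLP}
\min\ \vev\vey\quad\text{s.t.}\quad\sum_{i,\vecc}y(i,\vecc)\,E^i_1\vecc=\veb^0,\qquad\sum_{\vecc}y(i,\vecc)=\mu^i\quad(i\in[\tau]),\qquad\vey\ge\vezero .
\end{equation}
Its integer solutions are the count vectors of the assignments with $\Lambda(\vex)=\veb^0$.

\begin{proposition}[Column generation {\cite[Theorem~6.4.9 and Lemma~6.5.15]{GLS}}]\label{prop:gls}
Let $\min\{\vev\vey\mid B\vey=\vea,\ \vey\ge\vezero\}$ be a linear program with a bounded feasible region, in which $\vea$ and every column $(v_j,B_j)$ have encoding length at most $\ell$. Suppose an oracle, given a rational $\vealpha$, returns a column with $\vealpha B_j>v_j$ or asserts that there is none. Then $\ell^{\Oh(1)}$ time and oracle calls suffice to find a basic optimal solution or to detect infeasibility.
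\end{proposition}

For~\eqref{eq:lp}, the oracle has to minimize $f^i$ minus a linear function over each $\CC^i$. After clearing denominators, this is Proposition~\ref{prop:nfold} with one brick and $E_1^i=0$. So a basic optimum can be found within the time of Theorem~\ref{thm:huge}.

Let $\vey$ be a solution of~\eqref{eq:lp}. The numbers $k^i=\sum_{\vecc}\{y(i,\vecc)\}$ are integers, because the $\mu^i$ are. Put $k=\sum_ik^i$. As in~\cite{MIMO}, we turn $\vey$ into a vector $\varphi(\vey)\in\R^{Nt}$. Among its bricks of type $i$, there are $\floor{y(i,\vecc)}$ copies of each $\vecc\in\CC^i$, and the other $k^i$ bricks equal the average
\[
\hat\vecc^i=\frac1{k^i}\sum_{\vecc}\{y(i,\vecc)\}\,\vecc .
\]
Then $\Lambda(\varphi(\vey))=\veb^0$. A basic solution $\vey$ has at most $r+\tau$ non-zero entries, and $k^i$ is smaller than the number of non-zero entries of type $i$. Hence $k\le r$ when $\vey$ is basic.

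\subsection{Proximity theorem}

We first round the averaged bricks, at the price of a small error in the right-hand side.

\begin{lemma}[Rounding]\label{lem:round}
For every optimum $\vey$ of~\eqref{eq:lp} there is an assignment $\vex$ that is optimal for $\Lambda(\vex)$ and satisfies $\|\vex-\varphi(\vey)\|_1\le kt\gamma$.
\end{lemma}
\begin{proof}
Consider the vectors $\vew\ge\vezero$ that satisfy $\vev\vew\le\vev\{\vey\}$ and, for every $i$,
\[
\sum_{\vecc}w(i,\vecc)\,(1,\vecc)=\sum_{\vecc}\{y(i,\vecc)\}\,(1,\vecc).
\]
They form a polytope containing $\{\vey\}$. Choose one that minimizes $\sum_{i,\vecc}w(i,\vecc)\|\vecc\|_2^2$. Then $\vey'=\floor{\vey}+\vew$ is also an optimum of~\eqref{eq:lp}.

We claim that $\|\vecc'-\vecc\|_\infty\le\gamma$ whenever $w(i,\vecc)$ and $w(i,\vecc')$ are positive. Suppose that $|c'_j-c_j|>\gamma$. Decompose $\vecc'-\vecc\in\ker E^i_2$ by Proposition~\ref{prop:graver}. Let $\veh$ be a summand with $h_j\ne0$, and let $\veh'$ be the sum of the others. Since $|h_j|\le\gamma$, we have $h'_j\neq0$, so the inner product $\veh\veh'$ is positive. The configurations $\vecc+\veh,\ \vecc+\veh'\in\CC^i$ have the same sum as $\vecc,\vecc'$. Their total cost is no larger by~\eqref{eq:exchange}, and their sum of squared norms is smaller by $2\veh\veh'$. Moving a little weight from the pair $\vecc,\vecc'$ to this new pair contradicts the choice of $\vew$.

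For each $i$ with $k^i>0$, pick some $\vecc^i$ with $w(i,\vecc^i)>0$. The average $\hat\vecc^i$ is a convex combination of the configurations in the support of $w(i,\cdot)$, so $\|\vecc^i-\hat\vecc^i\|_\infty\le\gamma$. Obtain $\vex$ from $\varphi(\vey)$ by replacing the $k^i$ averaged bricks of each type $i$ by $\vecc^i$. Then $\|\vex-\varphi(\vey)\|_1\le kt\gamma$.

Finally, let $\vex'$ be any assignment with $\Lambda(\vex')=\Lambda(\vex)$, and let $\velambda,\velambda'$ be the count vectors of $\vex,\vex'$. The support of $\velambda$ is contained in that of $\vey'$. So $\vey'+\varepsilon(\velambda'-\velambda)$ is feasible for~\eqref{eq:lp} when $\varepsilon>0$ is small. As $\vey'$ is optimal, $f(\vex')-f(\vex)=\vev(\velambda'-\velambda)\ge0$.
\end{proof}

Next we correct the error.

\begin{lemma}[Sensitivity]\label{lem:sens}
Let the assignment $\vex$ be optimal for $\vea$, and suppose that the instance is feasible. Then some assignment $\vez^*$ is optimal for $\veb^0$ and satisfies $\|\vez^*-\vex\|_1\le\gamma\Gamma\,\|\veb^0-\vea\|_1$.
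\end{lemma}
\begin{proof}
Let $\vez$ be optimal for $\veb^0$. Apply Proposition~\ref{prop:graver} to each brick of $\vez-\vex$. This gives a sign-compatible sum $\vez-\vex=\veh_1+\dots+\veh_m$ of integer vectors of $\ell_1$-norm at most $\gamma$, each of which is supported on one brick and lies in the kernel of that brick's matrix $E^i_2$.

Form a matrix with $r$ rows whose columns are $\Lambda(\veh_1),\dots,\Lambda(\veh_m)$ and $e=\|\veb^0-\vea\|_1$ signed unit vectors that sum to $\vea-\veb^0$. Its entries are at most $\Delta\gamma$ in absolute value, and its kernel contains the all-ones vector. Applying Proposition~\ref{prop:graver} to this vector partitions the columns into groups of size at most $\Gamma$, each with sum zero.

At most $e$ groups contain one of the added unit vectors. Let $\veh'$ be the sum of the vectors $\veh_j$ in these groups, and let $\veh$ be the sum of all other $\veh_j$. Then $\|\veh'\|_1\le e\Gamma\gamma$ and $\Lambda(\veh)=\vezero$. Thus $\vex+\veh$ and $\vez^*=\vex+\veh'$ are assignments with $\Lambda(\vex+\veh)=\vea$ and $\Lambda(\vez^*)=\veb^0$. Optimality of $\vex$ gives $f(\vex+\veh)\ge f(\vex)$, and so~\eqref{eq:exchange} gives $f(\vez^*)\le f(\vez)$.
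\end{proof}

\begin{theorem}[Proximity]\label{thm:prox}
Let $\vey$ be an optimum of~\eqref{eq:lp}. If the huge $N$-fold IP is feasible, then it has an optimal solution $\vez^*$ with
\[
\|\vez^*-\varphi(\vey)\|_1\le kt\gamma\,(1+r\Delta\gamma\Gamma)\le kt\,(rs\Delta)^{\Oh(rs)} .
\]
\end{theorem}
\begin{proof}
Take $\vex$ from Lemma~\ref{lem:round}. Then $\|\veb^0-\Lambda(\vex)\|_1=\|\Lambda(\varphi(\vey)-\vex)\|_1\le r\Delta\cdot kt\gamma$. Now apply Lemma~\ref{lem:sens} and the triangle inequality.
\end{proof}

For a basic optimum, the factor $kt$ is at most $rt$. The corresponding factor in~\cite{MIMO} is of order $(r+\tau)\,t^4\log(t\Delta)$.

\subsection{Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:huge}]
\emph{Description of the Algorithm.}
Compute a basic optimum $\vey$ of~\eqref{eq:lp}; if there is none, the instance is infeasible. Let $R=rt\gamma(1+r\Delta\gamma\Gamma)$. For each $(i,\vecc)$ in the support of $\vey$, fix $\max\{0,\floor{y(i,\vecc)}-R\}$ bricks of type $i$ to $\vecc$, and subtract their contribution from $\veb^0$. Solve the instance on the remaining bricks by Proposition~\ref{prop:nfold}.

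\emph{Correctness.}
Suppose that the instance is feasible, and take $\vez^*$ from Theorem~\ref{thm:prox}. Since $k\le r$, it differs from $\varphi(\vey)$ on at most $R$ of the integral bricks of $\varphi(\vey)$. Hence at least $\floor{y(i,\vecc)}-R$ of its bricks of type $i$ equal $\vecc$, and the fixed bricks extend to an optimum. Conversely, every solution of the remaining instance extends to a solution of the original one.

\emph{Complexity.}
At most $(r+\tau)(R+1)\le\tau t\,(rs\Delta)^{\Oh(rs)}$ bricks remain. So the last step runs within the claimed time, as does the solution of~\eqref{eq:lp}.
\end{proof}

\section{Part 4 of Theorem~\ref{thm:main}}\label{sec:four}

With few types, a few integrality constraints make the configuration LP exact. The reason is the following classical property of dilated lattice polytopes~\cite[Theorem~2.2.12]{CLS}, which Koana and Kumabe~\cite{KK} first used for this purpose. We include the proof in algorithmic form.

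\begin{lemma}\label{lem:idp}
Let $p\le q$, and let $V\subseteq\Z^p$ be a finite set of points that are all congruent modulo $q$. Given rational weights $y_{\vecc}\ge0$ such that $(k,\vea)=\sum_{\vecc\in V}y_{\vecc}\,(1,\vecc)$ is integral, one can write $\vea$ as a sum of $k$ integer points of $\conv V$, listed with multiplicities, in polynomial time.
\end{lemma}
\begin{proof}
By Carath\'eodory's theorem we may assume that at most $q+1$ weights are positive. Output $\floor{y_{\vecc}}$ copies of each $\vecc$ and subtract them, which leaves $k\le q$.

While $k\ge2$, we have $\sum_{\vecc}\floor{qy_{\vecc}}>2q-(q+1)=q-1$. So we can choose integers $0\le m_{\vecc}\le qy_{\vecc}$ with sum $q$. The point $\frac1q\sum_{\vecc}m_{\vecc}\vecc\in\conv V$ is an average of $q$ congruent points and is therefore integral. Output it and subtract $m_{\vecc}/q$ from each $y_{\vecc}$. This lowers $k$ by one and keeps $\vea$ integral. If $k=1$, output $\vea$ itself. If $k=0$, then $\vea=\vezero$.
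\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 4]
Let $q=d+D$. Split each set $P^i\cap\Z^{d+d^i}$ into its at most $q^q$ residue classes modulo $q$. The class $S$ with residue $\vea$ is the image, under $\veu\mapsto\vea+q\veu$, of the integer solutions of $qA^i\veu\le\veb^i-A^i\vea$. So Lemma~\ref{lem:vertices} yields a set $V_S\subseteq S$ with $\conv V_S=\conv S$. Let $V^i$ be the union of the sets $V_S$ of type $i$.

For a linear objective, solve the following program in real variables $y(i,\vecc)\ge0$, where $\vecc\in V^i$:
\begin{align}
\min\ \sum_{i,\vecc}y(i,\vecc)\,f^i(\pi(\vecc))\quad\text{s.t.}\quad
\sum_{i,\vecc}y(i,\vecc)\,\pi(\vecc)&=\ven,\notag\\
\sum_{\vecc\in V^i}y(i,\vecc)&=\mu^i&&\text{for each type }i,\label{eq:count}\\
\sum_{\vecc\in V_S}y(i,\vecc)\,(1,\vecc)&\in\Z^{1+d+d^i}&&\text{for each class $S$ of type }i.\label{eq:int}
\end{align}
Given a MIMO solution, lift each configuration to an integer point of $P^i$ and write that point as a convex combination of the set $V_S$ of its class. This gives a solution of the program. Conversely, Lemma~\ref{lem:idp}, applied to each class, turns a solution of the program into integer points of the polytopes $P^i$, and hence into a MIMO solution. Both conversions preserve the number and the sum of the configurations of each type, so they preserve the cost.

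For a fixed-charge objective, minimize $\sum_{i,\vecc}c^iy(i,\vecc)$ instead, and relax~\eqref{eq:count} to ``$\le$'' for the types with $\vezero\in X^i$. Deleting the zero configurations from a MIMO solution gives, as above, a solution of the program with the same cost. Conversely, Lemma~\ref{lem:idp} and filling up with zero configurations give a MIMO solution of no larger cost.

The constraints~\eqref{eq:int} need at most $\tau(q+1)q^q$ integer variables. By Lemma~\ref{lem:vertices} and Proposition~\ref{prop:dim}(b), the total time is
\[
2^{(\tau q^q)^{\Oh(1)}}\,(M\log\Delta)^{\Oh(q)}\,\hat L^{\Oh(1)} .
\]
This is within the stated bound, because $(\tau q^q)^{\Oh(1)}\le\tau^{q^{\Oh(1)}}$ for $\tau,q\ge2$.
\end{proof}

\section{Research Directions}\label{sec:directions}

Section~\ref{sec:huge} needs the LP optimum only to find configurations that can be repeated any number of times without losing optimality. Is there an equally short proof that finds them combinatorially, without the ellipsoid method? Moreover, the proximity proof uses the costs only through the exchange inequality~\eqref{eq:exchange}. It would be interesting to identify non-separable costs for which a similar exchange holds and the resulting subproblems can still be solved in FPT time.

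\end{document}
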